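\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gtot}{\mathfrak{g}_{\mathrm{tot}}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\begin{center}
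{\LARGE\bf Kuga-Satake embedding of hyperk\"ahler\\[2mm]
cohomology by partial duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hyperk\"ahler manifold of maximal holonomy.
Kurnosov, Soldatenkov and Verbitsky embedded $H^\bullet(M)$ into the
cohomology of a torus $T$, respecting the Hodge structures and the
Lie algebra $\g$ generated by Lefschetz triples. We give a short
proof of their theorem. We let $\g$ act by derivations on the
exterior algebra of a Clifford module, and dualize one half of this
module. The derivations then become Lefschetz operators of a torus,
and there are no commutation relations to check. The proof gives an
explicit torus, of complex dimension $2^{b_2(M)}\dim H^\bullet(M)$.
\end{abstract}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
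%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Kuga-Satake construction and duality of tori}

In 1967 Kuga and Satake \cite{KS} associated an abelian variety with
a polarized K3 surface, by putting a complex structure on the even
Clifford algebra of its primitive cohomology. Their construction
applies equally well to the second cohomology of a hyperk\"ahler
manifold $M$. Kurnosov, Soldatenkov and Verbitsky
\cite[Theorem 4.1]{KSV} extended it to all degrees: the whole of
$H^\bullet(M)$ embeds into the cohomology of a torus, as a module over
the Looijenga-Lunts-Verbitsky algebra $\g=\gtot(M)$. This result was
applied to Andr\'e motives by Soldatenkov \cite{So}, and was carried
over to singular symplectic varieties by Tighe \cite{Ti}. Our purpose
is to give it a simpler proof. The precise statement is
Theorem~\ref{thm_main}.

The argument of \cite{KSV}, which is the only earlier one known to us,
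starts from the torus and builds an action of $\g$ on its cohomology.
A trace form on the Clifford algebra of $H^2(M)$ is shown to be
non-degenerate, and is used to define Lefschetz operators and their
duals. The commutators of these operators are computed and matched
with the brackets of $\g$. Then the corresponding spin group is shown
to act faithfully, by an analysis of its center. The theorem on tensor
powers of a faithful representation and an induction on the number of
irreducible summands produce the embedding
\cite[Sections 3.2--3.5]{KSV}.

We start instead from a $\g$-module, and recognize it as the cohomology
of a torus. Let $S$ be a Clifford module for the \emph{Mukai extension}
of $H^2(M)$. Then all of $\g$ acts on $S$, and hence on
$\ext^\bullet S$. The grading element of $\g$ splits $S$ into two
eigenspaces $S_\pm$, and Poincar\'e duality for $S_-$ gives
\begin{equation}\label{eq_intro}
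\ext^\bullet(S_+\oplus S_-)\simeq\ext^\bullet(S_+\oplus S_-^*).
\end{equation}
A Lefschetz operator of $M$ acts on $S$ by a map $S_-\to S_+$. Such a
map is an element of
$S_+\otimes S_-^*\subset\ext^2(S_+\oplus S_-^*)$, and on the right-hand
side of \eqref{eq_intro} it acts as multiplication by this 2-form. So
the right-hand side is the cohomology of the torus we want. No bilinear
form on $S$ is needed, the dual Lefschetz operators are never written
down, and the spin group does not appear.

From \cite{KSV} we keep the idea of taking many copies of a Clifford
module and of reading the Hodge structures off the action of $\g$. The
isomorphism \eqref{eq_intro} is also well known. Up to signs it is the
cohomological Fourier transform \cite{Be} along one factor of a product
of tori, and in physics it is a particle-hole transformation. The
closest use of it that we know is in the mirror symmetry for abelian
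varieties of Golyshev, Lunts and Orlov \cite[0.7 and 3.3]{GLO}, where
an isomorphism of this kind turns logarithms of monodromy into
Lefschetz operators. Our contribution is to apply it to the
$\g$-module $S$.

\subsection{Hyperk\"ahler manifolds}

We fix the terminology, referring to \cite{GHJ} for the background.

\begin{definition}
A complex structure $I$ on a compact simply connected manifold $M$ is
{\bf of hyperk\"ahler type} if it is K\"ahler and $H^{2,0}(M,I)$ is
spanned by a holomorphic symplectic form. We call $M$
{\bf hyperk\"ahler} if it has such a structure. As in \cite{KSV},
maximal holonomy is thus always assumed.
\end{definition}

Throughout the paper $M$ is hyperk\"ahler, and
\[
\dim_\C M=2n,\qquad H=H^2(M,\Q),\qquad b=\dim H,\qquad
N=\dim H^\bullet(M,\Q).
\]
The space $H$ carries the Bogomolov-Beauville-Fujiki form $q$, which
is non-degenerate of signature $(3,b-3)$. Up to a factor, $q$ is
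determined by the cohomology ring. All modules below are
finite-dimensional. They are defined over $\Q$ unless we say otherwise,
and subscripts $\R$, $\C$ denote extension of scalars.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lefschetz triples and the total Lie algebra}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a compact K\"ahler manifold of complex dimension $d$. Write
$\Xi$ for the operator equal to $k-d$ on $H^k(X,\Q)$, and $L_x$ for
multiplication by $x\in H^2(X,\Q)$. The {\bf Weil operator} $W_I$ of the
complex structure $I$ is the real operator equal to $\ii\,(i-j)$ on
$H^{i,j}(X,I)$. It is a derivation of the cohomology ring and commutes
with $\Xi$.

\begin{definition}
A {\bf Lefschetz triple} on $X$ is an $\slt$-triple of the form
$(L_x,\Xi,\Lambda)$ in $\End(H^\bullet(X,\Q))$. The {\bf total Lie
algebra} $\gtot(X)$ is the Lie algebra generated by these
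triples.\footnote{The operator $\Lambda$ is a rational function of $x$
defined over $\Q$. Allowing real or complex $x$ therefore only extends
the scalars in $\gtot(X)$; see \cite[Section 1]{LL}.}
\end{definition}

The {\bf Mukai extension} of $H$ is the orthogonal sum
$\tilde H=\Q e_0\oplus H\oplus\Q e_4$ of $(H,q)$ and a hyperbolic plane
with isotropic basis $e_0,e_4$. Our only geometric input is the
following theorem of Verbitsky and Looijenga-Lunts, which is also the
starting point of \cite{KSV}.

\begin{theorem}\label{thm_LLV}
(\cite{V}, \cite[Section 4]{LL}; for the statement over $\Q$ see
\cite[Theorem 2.7]{GKLR} and \cite[Section 3.1]{So}.)
There is an isomorphism $\gtot(M)\simeq\so(\tilde H)$ with the
following properties.
\begin{enumerate}
\item[(i)] The element $\Xi$ acts on $\Q e_0$, $H$, $\Q e_4$ by
$-2$, $0$, $2$.
\item[(ii)] For each $I$ of hyperk\"ahler type, $W_I$ belongs to
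$\gtot(M)_\R$. It kills $e_0$ and $e_4$, and acts on $H_\R$ as the Weil
operator of $H^2(M,I)$.
\end{enumerate}
\end{theorem}

From now on $\g=\gtot(M)=\so(\tilde H)$. The proof of the main theorem
has three steps.
\begin{enumerate}
\item On a Clifford module $S$ one has $\Xi^2=1$ and $W_I^2=-1$
(Lemma~\ref{lem_squares}).
\item These two identities make the $\g$-module $\ext^\bullet S$ the
cohomology of a torus (Proposition~\ref{prop_duality}).
\item If $S$ is free of rank $N$, then $\ext^\bullet S$ contains
$H^\bullet(M,\Q)$ (Proposition~\ref{prop_submodule}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Clifford modules and their exterior algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The even Clifford algebra}

Let $\Cl(\tilde H)$ be the Clifford algebra, with relations
$v^2=q(v,v)$ for $v\in\tilde H$, and let $\CC=\Cl^0(\tilde H)$ be its
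even part, so that $\dim\CC=2^{b+1}$. The commutators of vectors span a
Lie subalgebra of $\CC$, which is identified with $\g=\so(\tilde H)$ by
$a\mapsto[a,\,\cdot\,]|_{\tilde H}$; see \cite[Section 20.1]{FH}. Thus
every left $\CC$-module is a $\g$-module. In particular, $\g$ acts on
$\CC$ by left multiplication.

\begin{lemma}\label{lem_squares}
In $\CC_\R$ one has $\Xi^2=1$ and $W_I^2=-1$.
\end{lemma}

\begin{proof}
Let $(a,c)$ be either $(\Xi,1)$ or $(W_I,\ii)$. By
Theorem~\ref{thm_LLV}, there is a hyperbolic plane in $\tilde H_\C$
with isotropic basis $u,v$, such that $a$ acts by $2c$ on $u$, by $-2c$
on $v$, and by zero on $\langle u,v\rangle^\perp$. Rescale $u$ so that
$uv+vu=1$. Since $u^2=v^2=0$, we have $uvu=u$ and $vuv=v$. Hence
$z=uv-vu$ satisfies
\[
[z,u]=2u,\qquad [z,v]=-2v,\qquad z^2=uv+vu=1.
\]
As $z$ commutes with $\langle u,v\rangle^\perp$, we get $a=cz$ and
$a^2=c^2$.
\end{proof}

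\subsection{Partial duality}

Let $S$ be a left $\CC$-module. By Lemma~\ref{lem_squares},
$S=S_+\oplus S_-$, where $\Xi=\pm1$ on $S_\pm$. Being a commutator in
$\g$, the element $\Xi$ has trace zero on $S$, so $S_+$ and $S_-$ have
the same dimension $m$. Put
\[
E=S_+\oplus S_-^*.
\]
Let $S_+$ act on $\ext^\bullet S$ by exterior multiplication. Let the
elements of $S_-^*$, extended by zero on $S_+$, act by contraction. All
these operators anticommute, so $\ext^\bullet S$ is a module over
$\ext^\bullet E$. Choose a generator $\nu$ of $\ext^mS_-$ and define
\[
F\colon\ext^\bullet E\to\ext^\bullet S,\qquad F(\alpha)=\alpha\cdot\nu.
\]
This is an isomorphism of $\ext^\bullet E$-modules, because it maps
$\ext^iS_+\otimes\ext^jS_-^*$ bijectively onto
$\ext^iS_+\otimes\ext^{m-j}S_-$.

An element $a\in\g$ acts on $\ext^\bullet S$ by the derivation
$\delta_a$ extending its action on $S$. We transport this
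representation to $\ext^\bullet E$ by setting
$\rho(a)=F^{-1}\delta_aF$.

\begin{proposition}\label{prop_duality}
The representation $\rho$ has the following properties.
\begin{enumerate}
\item[(i)] For $x\in H$, the operator $\rho(L_x)$ is multiplication by
an element $\varphi(x)\in\ext^2E$.
\item[(ii)] The operator $\rho(\Xi)$ equals $k-m$ on $\ext^kE$.
\item[(iii)] The operator $\rho(W_I)$ is the derivation extending an
endomorphism $J_I$ of $E_\R$ with $J_I^2=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[\Xi,L_x]=2L_x$, the element $L_x$ kills $S_+$ and maps $S_-$ to
$S_+$. For a basis $s_1,\dots,s_m$ of $S_-$, put
\[
\varphi(x)=\sum_j(L_xs_j)\wedge s_j^*\in\ext^2E.
\]
This element acts on $\ext^\bullet S$ by a derivation which equals
$L_x$ on $S$, that is, by $\delta_{L_x}$. As $F$ is
$\ext^\bullet E$-linear, this proves (i).

Suppose now that $a\in\g_\R$ commutes with $\Xi$. Then $a$ preserves
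$S_+$ and $S_-$ (we omit the subscript $\R$). So it acts on $E$, and by
a derivation $\delta'_a$ on $\ext^\bullet E$. The Leibniz rule for
products and contractions reads
$\delta_a(\alpha\cdot\nu)=(\delta'_a\alpha)\cdot\nu+
\alpha\cdot\delta_a\nu$. In other words,
\[
\rho(a)=\delta'_a+\Tr(a|_{S_-}).
\]
For $a=\Xi$, the action on $E$ is the identity and the trace is $-m$,
which gives (ii). For $a=W_I$, Lemma~\ref{lem_squares} shows that the
actions on $S_+$, $S_-$ and $S_-^*$ have square $-1$. A real operator
with square $-1$ has trace zero, which gives (iii).
\end{proof}

\subsection{Submodules of the exterior algebra}

We use three textbook facts about $\g_\C=\so(b+2,\C)$; see
\cite[Lectures 14, 19, 20 and Appendix C]{FH}.
\begin{enumerate}
\item[(a)] Every module is a direct sum of irreducible ones. If the
highest weight of an irreducible module $U$ is written as a sum of
fundamental weights, then $U$ is contained in the tensor product of the
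corresponding fundamental modules.
\item[(b)] The fundamental modules are $\ext^j\tilde H_\C$ for
$1\le j<b/2$, and the one or two spin modules, which are the simple
modules of the semisimple algebra $\CC_\C$.
\item[(c)] With $\g$ acting by commutators, the even and odd parts of
$\Cl(\tilde H)$ are isomorphic to those of $\ext^\bullet\tilde H$.
\end{enumerate}

\begin{lemma}\label{lem_tensor}
Every irreducible submodule $U\subset H^\bullet(M,\C)$ embeds into
$\CC_\C^{\otimes k}$ for some $k$ with $1\le k\le 2n$.
\end{lemma}

\begin{proof}
The spin modules are contained in $\CC_\C$. Each $\ext^j\tilde H$ is
contained in $\CC^{\otimes2}$. Indeed, let $y\mapsto y^t$ be the
anti-involution of $\Cl(\tilde H)$ fixing $\tilde H$; it equals $-1$ on
$\g$. Taking $w=1$, or $w$ a non-isotropic vector, we get equivariant
maps $y\otimes z\mapsto ywz^t$ from $\CC^{\otimes2}$ onto the two
modules in (c). The case $j=0$ proves the lemma for trivial $U$.

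Choose a Cartan subalgebra containing $\Xi$, and positive roots which
are non-negative on $\Xi$. For an irreducible module of highest weight
$\lambda$, the largest eigenvalue of $\Xi$ is then $\lambda(\Xi)$. It
is $1$ for the spin modules and $2$ for the other fundamental modules.
So the fundamental module of highest weight $\varpi$ lies in
$\CC_\C^{\otimes\varpi(\Xi)}$. By (a), if $U$ has highest weight
$\lambda\ne0$, it lies in $\CC_\C^{\otimes k}$ with
$k=\lambda(\Xi)\ge1$. Finally, $k\le2n$ because $k$ is an eigenvalue of
$\Xi$ on $H^\bullet(M,\C)$.
\end{proof}

\begin{proposition}\label{prop_submodule}
For $S=\CC^{\oplus N}$ there is an embedding of $\g$-modules
$\iota\colon H^\bullet(M,\Q)\hookrightarrow\ext^{\le2n}S$.
\end{proposition}

\begin{proof}
We have
$\ext^\bullet S=(\ext^\bullet\CC)^{\otimes N}\supset
(\Q\oplus\CC)^{\otimes N}$, so $\ext^kS$ contains the direct sum of
$\binom Nk$ copies of $\CC^{\otimes k}$. The even Betti numbers
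$b_0,b_2,\dots,b_{4n}$ of $M$ are non-zero, so $N>2n$ and
$\binom Nk\ge N$ for $1\le k\le2n$. The module $H^\bullet(M,\C)$ has at
most $N$ irreducible summands, and Lemma~\ref{lem_tensor} gives an
embedding over $\C$. Thus the injective maps form a non-empty Zariski
open subset of
$\Hom_\g(H^\bullet(M,\Q),\ext^{\le2n}S)\otimes\C$, and such a subset has
a rational point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kuga-Satake construction in all degrees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The embedding}

The following is \cite[Theorem 4.1]{KSV}, with explicit values for
$\dim T$ and $l$.

\begin{theorem}\label{thm_main}
Let $M$ be a hyperk\"ahler manifold of complex dimension $2n$. Put
$m=2^{b_2(M)}\dim H^\bullet(M,\Q)$ and $l=m-2n>0$. There exist a torus
$T$ of real dimension $2m$, an embedding of Lie algebras
$\rho\colon\gtot(M)\hookrightarrow\gtot(T)$, and an embedding of
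$\gtot(M)$-modules
\[
\Psi\colon H^\bullet(M,\Q)\hookrightarrow H^{\bullet+l}(T,\Q)
\]
with the following property. For every complex structure $I$ of
hyperk\"ahler type on $M$, there is a structure of complex torus on $T$
for which $\Psi$ is a morphism of Hodge structures, of bidegree
$(l/2,l/2)$.
\end{theorem}

\begin{proof}
Take $S=\CC^{\oplus N}$, so that $\dim S_\pm=2^bN=m$. Let $T$ be the
quotient of $E_\R^*$ by a lattice in $E^*$. Then
$H^\bullet(T,\Q)=\ext^\bullet E$, and $\g$ acts on this space by
$\rho$. Proposition~\ref{prop_submodule} gives an embedding of
$\g$-modules $\Psi=F^{-1}\iota$. Note that $T$, $\rho$ and $\Psi$ do not
depend on $I$.

By Proposition~\ref{prop_duality}\,(i) and (ii), the homomorphism
$\rho$ takes a Lefschetz triple $(L_x,\Xi,\Lambda)$ on $M$ to the
$\slt$-triple $(L_{\varphi(x)},\Xi,\rho(\Lambda))$, which is a Lefschetz
triple on $T$. Hence $\rho(\g)\subset\gtot(T)$. The map $\rho$ is
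injective, because $\g$ acts faithfully on the submodule
$H^\bullet(M,\Q)$. Since $\Psi$ intertwines the grading operators, it
maps $H^k(M,\Q)$ to $H^{k+l}(T,\Q)$.

Given $I$, equip $T$ with the complex structure transpose to $J_I$. Its
Weil operator is the derivation extending $J_I$, which is $\rho(W_I)$
by Proposition~\ref{prop_duality}\,(iii). So $\Psi$ intertwines the
Weil operators as well, and therefore maps $H^{i,j}(M,I)$ to
$H^{i+l/2,\,j+l/2}(T)$.
\end{proof}

\begin{remark}
The map $\varphi\colon H^2(M,\Q)\to H^2(T,\Q)$ is injective because
$\rho$ is, and $\Psi(x\alpha)=\varphi(x)\Psi(\alpha)$. It is a morphism
of Hodge structures, as one sees by applying $\rho$ to the identity
$[W_I,L_x]=L_{W_Ix}$ and evaluating on $1\in H^0(T)$.
\end{remark}

The proof of the main theorem is complete. The last two subsections
show that the complements given in \cite{KSV} also hold for this
construction.

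\subsection{Polarization}

The element $W_I$ lies in $\so(H)_\R\subset\Cl^0(H)_\R$. The
{\bf Kuga-Satake torus} $K$ of $(M,I)$ is defined up to isogeny by
$H^1(K,\Q)=\Cl^0(H)$, with left multiplication by $W_I$ as the Weil
operator. Denote the dual torus by $\hat K$.

\begin{proposition}
The complex torus $T$ is isogenous to $(K\times\hat K)^{2N}$. If
$(M,I)$ is projective, then $T$ is an abelian variety.
\end{proposition}

\begin{proof}
Write $\Xi=uv-vu$ as in Lemma~\ref{lem_squares}, with $u\in\Q e_4$ and
$v\in\Q e_0$, and let $w\in H$ be non-isotropic. The elements
$uv,wu,vu,wv$ form a basis of $\CC$ as a left $\Cl^0(H)$-module. The
element $\Xi$ commutes with $H$, and acts on this basis by $1,1,-1,-1$.
So $S_+$ and $S_-$ are free $\Cl^0(H)$-modules of rank $2N$, which
proves the first claim.

Let $P\subset H$ be the orthogonal complement of an ample class. Then
$W_I\in\Cl^0(P)_\R$, and $\Cl^0(H)$ is free of rank two over
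$\Cl^0(P)$. Thus $K$ is isogenous to the square of the Kuga-Satake
torus of $P$. The latter is an abelian variety by the classical theorem
of Kuga and Satake, since $P$ is a polarized Hodge structure of K3 type
(\cite{KS}, \cite[Chapter 4, Section 2]{Hu}).
\end{proof}

\subsection{The Poincar\'e pairing}

The abstract of \cite{KSV} also mentions compatibility with the
Poincar\'e pairing. It can be arranged in the following exact form. Fix
orientations of $M$ and $T$.

\begin{proposition}
In Theorem~\ref{thm_main} one can choose $\Psi$ so that
$\int_T\Psi(\alpha)\Psi(\beta)=\int_M\alpha\beta$ for all
$\alpha,\beta\in H^\bullet(M,\Q)$.
\end{proposition}

\begin{proof}
For $X=M$ or $T$ and $\alpha\in H^k(X,\Q)$, put
$\langle\alpha,\beta\rangle=(-1)^{\lfloor k/2\rfloor}\int_X\alpha\beta$
(compare \cite[Section 1]{LL}). This form is non-degenerate, and it is
symmetric because $4$ divides $\dim_\R X$. It is killed by $\Xi$ and by
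all $L_x$. A highest weight vector of weight zero for $\slt$ is
invariant, so the form is $\gtot(X)$-invariant.

Consider the $\g$-submodules $A=F^{-1}(\ext^{<m}S)$ and
$B=F^{-1}(\ext^{>m}S)$. They are the sums of the spaces
$\ext^iS_+\otimes\ext^jS_-^*$ with $i<j$ and with $i>j$, respectively.
The summand $(i,j)$ pairs only with the summand $(m-i,m-j)$, so $A$ and
$B$ are isotropic and dual to each other. The image of $\Psi$ lies in
$A$, since $2n<m$. By complete reducibility there is an equivariant map
$\pi\colon A\to H^\bullet(M,\Q)$ with $\pi\Psi=\mathrm{id}$. Let
$\pi^*\colon H^\bullet(M,\Q)\to B$ be its adjoint, and put
\[
\Psi'=\Psi+\tfrac12(-1)^{l/2}\pi^*.
\]
The map $\Psi'$ is injective and equivariant, and these are the only
properties of $\Psi$ used in the proof of Theorem~\ref{thm_main}.
Moreover,
$\langle\Psi'\alpha,\Psi'\beta\rangle=
(-1)^{l/2}\langle\alpha,\beta\rangle$. As $\Psi'$ raises degrees by
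$l$, this is the required identity.
\end{proof}

\end{document}
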